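\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\llie}{\mathfrak l}
\newcommand{\qq}{\mathfrak q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ad}{ad}
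\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\EK}{EK}

\title[Deformations of seaweed Lie algebras]{Versal deformations and quantizations of seaweed Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\s$ be a seaweed subalgebra of a complex simple Lie algebra, with center $Z$ and abelianization $\cc$. We construct the miniversal deformation of $\s$ as a Lie quasi-bialgebra, so that the bracket and the cobracket vary together. The family is polynomial, and its base is defined by explicit equations of degree at most three.

For the bracket alone, the base is the scheme of Lie brackets on $\cc$ with values in $Z$. This determines the obstructions in all orders, and it identifies the rigid and the unobstructed seaweeds. When $Z=0$, every Lie bialgebra structure on $\s$ extends uniquely to a semisimple Lie algebra read off from the Dynkin diagram. When that algebra is simple, in particular for all proper parabolic subalgebras, we obtain analogues of the Belavin--Drinfeld classification and of Drinfeld's uniqueness theorem: every Hopf algebra deformation of $U(\s)$ is a twist of the standard one, after a substitution in the parameter.
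\end{abstract}
\maketitle

\section{Introduction}
Two parabolic subalgebras that together span a simple Lie algebra intersect in a \emph{seaweed} \cite{DK00,Pan01}. Up to conjugacy, a seaweed is the subalgebra $\s=\p(A\mid B)$ generated by a Cartan subalgebra and the root vectors $f_\alpha$ $(\alpha\in A)$ and $e_\alpha$ $(\alpha\in B)$, where $A$ and $B$ are sets of simple roots. Coll and Hylton \cite{CH26} computed $H^\bullet(\s,\s)$, extending work of Tolpygo \cite{Tol72} and of Elashvili and Rakviashvili \cite{ER16}. Their theorem gives the infinitesimal deformations of $\s$ and the space in which obstructions lie. It leaves open which of these deformations integrate. Moreover, a rigid seaweed can still be deformed in the quantum direction, by deforming the Hopf algebra $U(\s)$, and such deformations involve cobrackets $\s\to\La^2\s$.

We solve both deformation problems with one family. The common setting is that of Drinfeld's Lie quasi-bialgebras \cite{Dr90}, which consist of a bracket, a cobracket and an element of $\La^3\s$. Deformations are taken up to change of basis and twist; the definitions are recalled in Section~4. The ground field is $\C$ throughout.

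The answer depends on the following data. The \emph{reduced diagram} $\Gamma$ has vertex set $A\cup B$, and it retains those Dynkin edges that have both ends in $A$ or both ends in $B$. Let $I$ be its set of connected components, and let $\g$ be the semisimple Lie algebra with diagram $\Gamma$. Put $Z=Z(\s)$ and $\cc=\s/[\s,\s]$. We shall see that $\s$ is the direct sum of $Z$ and a seaweed of $\g$. Accordingly $\cc^*=Z^*\oplus W$, where $W$ is spanned by the fundamental weights $\varpi_\alpha$ of $\g$ with $\alpha\notin A\cap B$. Set
\[
 E=\cc^*\oplus Z=W\oplus(Z^*\oplus Z).
\]
For $a\in\C^I$, define a symmetric form on $E$ by making the last two summands orthogonal, using the duality pairing on $Z^*\oplus Z$, and putting
\begin{equation}\label{eq:form}
 \langle\varpi_\alpha,\varpi_\beta\rangle_a
 =\tfrac12\,a_\alpha(\varepsilon_\alpha+\varepsilon_\beta)(\varpi_\alpha,\varpi_\beta).
\end{equation}
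Here $a_\alpha=a_i$ for $\alpha$ in the component $i$, and $\varepsilon_\alpha$ is $1$ on $B\setminus A$ and $-1$ on $A\setminus B$. The form extends to a graded Poisson bracket $\{\ ,\ \}_a$ on $\La E$. Let $\La_+E$ be the ideal of $\La E$ generated by $Z$, and define the affine scheme
\begin{equation}\label{eq:K}
 \K=\bigl\{(a,\gamma)\in\C^I\times\La^3_+E:\ \{\gamma,\gamma\}_a=0\bigr\}.
\end{equation}

\begin{theorem}[Versal deformation]\label{thm:main}
Let $\s$ be any seaweed subalgebra of a complex simple Lie algebra, and let $\Theta(a,\gamma)$ be the polynomial family defined in \eqref{eq:family}.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item The family $\Theta$ over $(\K,0)$ is a miniversal deformation of $\s$ as a Lie quasi-bialgebra.
\item Let $\K_0\subseteq\La^2\cc^*\otimes Z$ be the scheme of Lie brackets on $\cc$ with values in $Z$, and write $\bar x$ for the image of $x\in\s$ in $\cc$. Then
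\[
 [x,y]_\gamma=[x,y]+\gamma(\bar x,\bar y)\qquad(\gamma\in\K_0)
\]
is a miniversal deformation of $\s$ as a Lie algebra.
\item Every Lie quasi-bialgebra structure on the Lie algebra $\s$, and in particular every Lie bialgebra structure, is a twist of $\Theta(a,\gamma)$ for some $(a,\gamma)\in\K$.
\end{enumerate}
\end{theorem}

If $Z=0$, as is the case for parabolic and for Frobenius seaweeds, then $\K=\C^I$. The quantum theory of $\s$ is then governed by that of $\g$.

\begin{theorem}[Extension and quantization]\label{thm:quantum}
Suppose that $Z=0$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item Every Lie bialgebra structure on $\s$ extends uniquely to one on $\g$.
\end{enumerate}
Suppose also that $\Gamma$ is connected and $\s\neq\g$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt,start=2]
\item Up to nonzero scalars and inner automorphisms of $\s$, the nontriangular Lie bialgebra structures on $\s$ are exactly the restrictions of the Belavin--Drinfeld structures whose triples $(T_1,T_2,\tau)$ satisfy $T_1\subseteq A$ and $T_2\subseteq B$.
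\item Every Hopf algebra deformation of $U(\s)$ over $\C[[t]]$ embeds in a Hopf algebra deformation of $U(\g)$. It is isomorphic to a Drinfeld twist of the standard quantization $U_\hbar(\s)$, for some $\hbar\in t\C[[t]]$.
\end{enumerate}
\end{theorem}

For a simple Lie algebra, the models for (ii) and (iii) are the theorems of Belavin and Drinfeld \cite{BD84} and of Drinfeld \cite{Dr90}. Delorme classified Manin triples in reductive Lie algebras \cite{Del01}. Farinati and Jancsa described Lie bialgebra structures on trivial central extensions, including reductive algebras, in terms of those on the centerless factor \cite{FJ13}. Negron classified the twists of the small quantum Borel algebra \cite{Neg17}. Miniversal deformations of Lie algebras exist in general and can be built order by order \cite{Sch68,FF99}; the content of Theorem~\ref{thm:main} is the closed formula.

It follows that a seaweed is rigid exactly when $H^2(\s,\s)=0$, and that its bracket is unobstructed exactly when
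\[
 Z=0,\qquad\text{or}\qquad\dim\cc\leq2,\qquad\text{or}\qquad(\dim Z,\dim\cc)=(1,3).
\]
The deformation complex of the bracket is always formal. Once the cobracket varies as well, cubic obstructions occur. We do not list the irreducible components of $\K_0$ in general, since for a Cartan subalgebra $\K_0$ is the scheme of all Lie brackets of that dimension. As in the simple case, we also do not classify triangular structures.

There are two main steps in the proof. The first computes $H^1(\s,\La^2\s)$. Following the strategy of \cite{CH26}, we restrict a cocycle to two parabolic halves of $\s$. Here the halves are not acyclic, and the cocycle identity between them equates their parameters along $\Gamma$. The second step corrects each character of $\s$ to a central element of the Drinfeld double. Polynomials in these central elements supply the remaining deformations and all the obstructions.

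Section~2 introduces the standard cobracket, and Section~3 computes the required cohomology. Theorem~\ref{thm:main} is proved in Section~4. Section~5 contains the consequences, including Theorem~\ref{thm:quantum}, and examples follow in Section~6.

\section{The reduced diagram and the standard cobracket}
For a set $J$ of simple roots, let $\Delta_J$ be the root subsystem it generates and $\g_J$ the corresponding semisimple subalgebra. Put $C=A\cap B$. We recall from \cite[\S2]{CH26} that
\[
 \s=\rr\ltimes(\uu^-\oplus\uu^+),\qquad[\uu^-,\uu^+]=0.
\]
Here $\rr$ is the Levi subalgebra with roots $\Delta_C$, the roots of $\uu^-$ are $-(\Delta_A^+\setminus\Delta_C)$, and the roots of $\uu^+$ are $\Delta_B^+\setminus\Delta_C$. Furthermore, $\s$ is the direct sum of $Z$ and the seaweed $\p(A\mid B)$ of $\g_{A\cup B}$. We identify $\cc$ with the center of $\rr$, so that $Z\subseteq\cc$, and we identify $\cc^*$ with the space of characters of $\s$.

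\begin{theorem}[Coll--Hylton \cite{CH26}]\label{thm:CH}
The projection $\s\to\rr$ and the inclusion $Z\subseteq\s$ induce an isomorphism $H^\bullet(\rr,\C)\otimes Z\cong H^\bullet(\s,\s)$. In particular, $H^2(\s,\s)=\La^2\cc^*\otimes Z$, and $H^\bullet(\s,\s)=0$ if $Z=0$.
\end{theorem}

The Dynkin edges joining $A\setminus B$ to $B\setminus A$ have no effect on the Lie algebra $\s$.

\begin{lemma}\label{lem:reduce}
The Lie algebra $\s$ is isomorphic to the direct sum of $Z$ and the seaweed $\p(A\mid B)$ of the algebra $\g$ with diagram $\Gamma$.
\end{lemma}
\begin{proof}
We compare the seaweeds $\p(A\mid B)$ in $\g_{A\cup B}$ and in $\g$. The two Cartan matrices agree on $A\times A$ and on $B\times B$. Identify the Cartan subalgebras by matching fundamental coweights. This matches the simple roots. It also matches the coroots of $C$, because no edge at a vertex of $C$ was removed. Identify the root spaces of the two seaweeds by the isomorphisms between the two copies of $\g_A$, and of $\g_B$, that match Chevalley generators. These isomorphisms agree on $\g_C$.

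The resulting bijection respects the action of the Cartan subalgebra. It respects the bracket of two root vectors whose roots both lie in $\Delta_A$ or both lie in $\Delta_B$, since opposite roots occur only in $\Delta_C$. Any other pair consists of a vector in $\uu^-$ and a vector in $\uu^+$, and so commutes in both algebras.
\end{proof}

From now on, the Cartan subalgebra $\h$, the roots $\Delta$ and the simple roots $\Pi=A\cup B$ refer to $\g$. Thus
\[
 \g=\bigoplus_{i\in I}\g_i,\qquad
 \s=Z\oplus\bigoplus_{i\in I}\s_i,\qquad
 \cc=Z\oplus V_-\oplus V_+,
\]
where $\s_i$ is a centerless seaweed in the simple ideal $\g_i$, and $V_-$ and $V_+$ are spanned by the fundamental coweights indexed by $A\setminus B$ and $B\setminus A$. Call $i$ \emph{full} if $\s_i=\g_i$, and \emph{proper} otherwise.

\begin{lemma}\label{lem:invariants}
In a finite-dimensional $\g$-module, every vector annihilated by $\s\cap\g$ is annihilated by $\g$.
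\end{lemma}
\begin{proof}
Such a vector has weight zero, and for each $\alpha\in\Pi$ it is killed by $e_\alpha$ or by $f_\alpha$. The representation theory of $\mathfrak{sl}_2$ shows that it is killed by both.
\end{proof}

Let $(\ ,\ )$ be the Killing form of $\g$, with Casimir tensor $\Omega$, and let $\lambda\mapsto\lambda^\sharp$ be the induced isomorphism $\h^*\to\h$. Normalize root vectors by $(e_\alpha,f_\alpha)=1$. We write $x\wedge y=x\otimes y-y\otimes x$, and $\partial\omega(x)=x\cdot\omega$ for a tensor $\omega$. For $J\subseteq\Pi$, put
\[
 \pi_J=\tfrac12\sum_{\alpha\in\Delta_J^+}f_\alpha\wedge e_\alpha,\qquad
 \bar\pi_J=\pi_J-\pi_{J\cap C}.
\]
The \emph{standard cobracket} $\delta=\partial\pi_\Pi$ is a Lie bialgebra structure on $\g$. It satisfies
\begin{equation}\label{eq:delta}
 \delta(\h)=0,\qquad
 \delta(e_\alpha)=\tfrac12\alpha^\sharp\wedge e_\alpha,\qquad
 \delta(f_\alpha)=\tfrac12\alpha^\sharp\wedge f_\alpha\qquad(\alpha\in\Pi).
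\end{equation}
Since a cocycle is determined by its values on generators,
\begin{equation}\label{eq:levi}
 \delta=\partial\pi_J\quad\text{on}\quad\llie_J:=\h+\g_J.
\end{equation}
For the same reason, $\delta(\s_i)\subseteq\La^2\s_i$. Let $\delta_i:\s\to\La^2\s$ equal $\delta$ on $\s_i$ and zero on the other summands. For $\alpha\notin C$, regard $\varpi_\alpha$ as a character of $\s$ that vanishes on $Z$.

\begin{lemma}\label{lem:inner}
If $\alpha\notin C$ lies in the component $i$, then
\[
 (\varpi_\alpha\otimes1)\circ\delta_i=\tfrac12\varepsilon_\alpha\ad\varpi_\alpha^\sharp\quad\text{on }\s.
\]
\end{lemma}
\begin{proof}
Contraction with a character is a module map $\La^2\s\to\s$, so both sides are derivations. Exactly one of $e_\alpha$ and $f_\alpha$ lies in $\s$. By \eqref{eq:delta}, both sides multiply this generator by $\frac12(\varpi_\alpha,\alpha)$, and both kill all the other generators.
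\end{proof}

\section{Cohomology with exterior coefficients}
In the first two subsections we assume that $Z=0$, that $\Gamma$ is connected, and that $\s\neq\g$. The subalgebras
\[
 \qq^-=\rr\ltimes\uu^-\subseteq\llie_A,\qquad \qq^+=\rr\ltimes\uu^+\subseteq\llie_B
\]
are parabolic. All cochain spaces below are semisimple $\rr$-modules.

\subsection{The two parabolic halves}
We use Kostant's theorem \cite{Kos61} in the following form. Let $\rr\ltimes\uu$ be a parabolic subalgebra of a reductive Lie algebra, and let $V$ be a finite-dimensional module for that algebra on which its center acts trivially. Then
\begin{equation}\label{eq:kostant}
 H^1(\uu,V)^{\rr}=0.
\end{equation}
Indeed, the highest weights in $H^1(\uu,V)$ are $s_\alpha(\lambda+\rho)-\rho$, with $\alpha$ simple, $\lambda$ dominant and $\rho$ the half-sum of the positive roots. None of them is zero.

\begin{lemma}\label{lem:parabolic}
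Let $(J,\qq)$ be $(A,\qq^-)$ or $(B,\qq^+)$. Every cocycle $\eta:\qq\to\La^2\qq$ that vanishes on $\rr$ has the form
\[
 \eta=\partial\Bigl(\sum_Pa_P\bar\pi_P+\omega\Bigr)\Big|_{\qq},\qquad a_P\in\C,\quad\omega\in\La^2\cc,
\]
where $P$ runs over the connected components of $J$ not contained in $C$.
\end{lemma}
\begin{proof}
Put $\llie=\llie_J$. A cocycle that vanishes on $\rr$ is $\rr$-invariant. By \eqref{eq:kostant} with $V=\La^2\llie$, we have $\eta=\partial\omega'|_\qq$ for some $\omega'\in(\La^2\llie)^\rr$. Since $\eta$ takes values in $\La^2\qq$, the image of $\omega'$ in $\llie\otimes(\llie/\qq)$ is $\qq$-invariant. Using the invariant form, view this image as a $\qq$-module map $\llie\to\llie/\qq$.

Such a map kills the center of $\llie$, because zero is not a weight of $\llie/\qq$. Each simple ideal $\g_P$ is generated as a $\qq$-module by its highest or its lowest root vector, and the weight spaces of $\llie/\qq$ have dimension at most one. The map is therefore a linear combination of the projections $\g_P\to\llie/\qq$.

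The tensor $\bar\pi_P$ is $\rr$-invariant, being the skew part of the canonical element of two dual $\rr$-modules. Its image in $\llie\otimes(\llie/\qq)$ is $\pm\frac12$ times the projection of $\g_P$. For suitable $a_P$, the skew tensor $\omega=\omega'-\sum a_P\bar\pi_P$ thus lies in $\llie\otimes\qq$, and hence in $(\La^2\qq)^\rr$. Some element of $\cc$ has only positive eigenvalues on the nilpotent part of $\qq$. Therefore $(\La^2\qq)^\rr=(\La^2\rr)^\rr=\La^2\cc$.
\end{proof}

\subsection{Matching the halves}
Since $(\La^2\g)^\g=0$, Lemma~\ref{lem:invariants} gives
\begin{equation}\label{eq:noinv}
 (\La^2\g)^{\s}=0.
\end{equation}

\begin{proposition}\label{prop:H1}
The space $H^1(\s,\La^2\s)$ is one-dimensional and is spanned by the class of $\delta$.
\end{proposition}
\begin{proof}
If $\delta|_\s=\partial\omega$ with $\omega\in\La^2\s$, then $\omega=\pi_\Pi$ by \eqref{eq:noinv}. This forces $\s=\g$. Hence the class of $\delta$ is nonzero.

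Since $\rr$ acts semisimply on cochains and trivially on cohomology, every class has an $\rr$-invariant representative $\eta$. For $y\in\rr$ and $x\in\s$, the cocycle identity gives
\[
 x\cdot\eta(y)=y\cdot\eta(x)-\eta([y,x])=0.
\]
So $\eta(\rr)=0$ by \eqref{eq:noinv}. The weights of $\s$ have nonnegative coefficients on $B\setminus A$, and these coefficients all vanish precisely for the weights of $\qq^-$. As $\eta$ preserves weights, $\eta(\qq^-)\subseteq\La^2\qq^-$. Similarly $\eta(\qq^+)\subseteq\La^2\qq^+$. By Lemma~\ref{lem:parabolic},
\begin{equation}\label{eq:halves}
 \eta=\partial\Bigl(\sum_Pa_P\bar\pi_P+\omega^-\Bigr)\ \text{on }\qq^-,\qquad
 \eta=\partial\Bigl(\sum_Qb_Q\bar\pi_Q+\omega^+\Bigr)\ \text{on }\qq^+.
\end{equation}
Here $P$ and $Q$ run over the components of $A$ and of $B$ that are not contained in $C$, and $\omega^\pm\in\La^2\cc$.

Let $\Omega_P$ be the Casimir tensor of $\g_P$ for the restricted form, and let $\Omega_P^0$ be its component in $\rr\otimes\rr$. Then
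\[
 \bar\pi_P+\tfrac12\Omega_P=\sum_{\alpha\in\Delta_P^+\setminus\Delta_C}f_\alpha\otimes e_\alpha+\tfrac12\Omega_P^0,
\]
and likewise for $Q$. Adding these Casimir tensors does not alter \eqref{eq:halves}. Put
\[
 \theta^-=\tfrac12\sum_Pa_P\Omega_P^0+\omega^-,\qquad
 \theta^+=\tfrac12\sum_Qb_Q\Omega_Q^0+\omega^+.
\]
Let $x\in\uu^-$ and $y\in\uu^+$. The terms $x\cdot(f_\alpha\otimes e_\alpha)$ in $\eta(x)$ have first factor in $\uu^-$, so the component of $\eta(x)$ in $\rr\otimes\uu^-$ is $(1\otimes\ad x)\theta^-$. The terms $y\cdot(f_\alpha\otimes e_\alpha)$ in $\eta(y)$ have second factor in $\uu^+$, so the component of $\eta(y)$ in $\uu^+\otimes\rr$ is $(\ad y\otimes1)\theta^+$. Since $[x,y]=0$, we have $y\cdot\eta(x)=x\cdot\eta(y)$. The component of this identity in $\uu^+\otimes\uu^-$ is
\[
 (\ad y\otimes\ad x)(\theta^--\theta^+)=0.
\]
If $\kk^\pm$ denotes the kernel of the action of $\rr$ on $\uu^\pm$, this says that
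\begin{equation}\label{eq:match}
 \theta^--\theta^+\in\kk^+\otimes\rr+\rr\otimes\kk^-.
\end{equation}

Suppose that $P$ meets $Q$. Then $P\cap Q$ contains a component $D$ of $C$. This component is adjacent to a vertex of $P\setminus C$ and to a vertex of $Q\setminus C$, so $\g_D$ acts nontrivially on both $\uu^-$ and $\uu^+$. The projection $\rr\to\g_D$ therefore kills both ideals $\kk^\pm$. Projecting \eqref{eq:match} to $\g_D\otimes\g_D$ gives $(a_P-b_Q)\Omega_D=0$, so $a_P=b_Q$.

A component of $A$ contained in $C$ lies in a component of $B$. If that component were also contained in $C$, the two would coincide and form a component of $\Gamma$, contrary to $\s\neq\g$. The same holds with $A$ and $B$ exchanged. Hence the sets $P$ and $Q$ in \eqref{eq:halves} cover all vertices and edges of $\Gamma$. As $\Gamma$ is connected, all the $a_P$ and $b_Q$ have a common value $a$.

Subtract from $\eta$ the cocycle $a\,\partial\bar\pi_\Pi$, which is cohomologous to $a\delta$ because $\pi_C\in\La^2\s$. By \eqref{eq:levi}, we are reduced to the case $a_P=b_Q=0$. We have $\kk^+\cap\cc=V_-$ and $\kk^-\cap\cc=V_+$. So \eqref{eq:match} says that $\omega^-$ and $\omega^+$ have the same component in $V_+\wedge V_-$. Let $\omega$ be the sum of this component, the $\La^2V_-$-component of $\omega^-$, and the $\La^2V_+$-component of $\omega^+$. Since $V_\pm$ centralizes $\qq^\mp$, we get $\eta=\partial\omega$ on $\qq^-+\qq^+=\s$.
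\end{proof}

\subsection{Arbitrary seaweeds}
We now drop the assumptions on $\s$. Let $\varphi_i$ span $(\La^3\g_i)^{\g_i}$, and put
\[
 \sigma_i=\begin{cases}\delta_i,&i\text{ proper},\\ \varphi_i,&i\text{ full}.\end{cases}
\]
The elements of $\La E=\La\cc^*\otimes\La Z$ are cocycles in $C^\bullet(\s,\La\s)$.

\begin{theorem}\label{thm:cohomology}
The map $\La E\to H^\bullet(\s,\La\s)$ is injective. Moreover, $(a,\gamma)\mapsto\sum_ia_i\sigma_i+\gamma$ induces an isomorphism
\[
 \C^I\oplus\La^3_+E\xrightarrow{\ \sim\ }H^2(\s,\s)\oplus H^1(\s,\La^2\s)\oplus H^0(\s,\La^3\s).
\]
\end{theorem}
\begin{proof}
Project the coefficients onto the direct summand $\La Z$, and restrict cochains to the abelian subalgebra $\cc$. This is a chain map to $\La E$ with zero differential, and it is the identity on $\La E$. Injectivity follows.

We have $\La^3_+E=(\La^2\cc^*\otimes Z)\oplus(\cc^*\otimes\La^2Z)\oplus\La^3Z$. The first summand is $H^2(\s,\s)$ by Theorem~\ref{thm:CH}. Next,
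\[
 \La^2\s=\La^2Z\oplus\bigoplus_i(Z\otimes\s_i)\oplus\bigoplus_{i<j}(\s_i\otimes\s_j)\oplus\bigoplus_i\La^2\s_i.
\]
The tensor products have no cohomology, by the K\"unneth formula and $H^\bullet(\s_i,\s_i)=0$. Since $(\La^2\s_i)^{\s_i}=0$, the same formula gives $H^1(\s,\La^2\s_i)=H^1(\s_i,\La^2\s_i)$. This space is zero for full $i$ by Whitehead's lemma, and it has basis $\delta_i$ for proper $i$ by Proposition~\ref{prop:H1}. The trivial module $\La^2Z$ contributes $\cc^*\otimes\La^2Z$.

Finally, Lemma~\ref{lem:invariants} shows that $(\La^3\s)^\s$ is the intersection of $\La^3\s$ with
\[
 \bigl(\La^3(Z\oplus\g)\bigr)^\g=\La^3Z\oplus\bigoplus_i\C\varphi_i.
\]
The double contractions of $\varphi_i$ span $\g_i$, so precisely the $\varphi_i$ with $i$ full occur.
\end{proof}

\section{The versal family}
We use the big bracket of Lecomte--Roger \cite{LR90} and Kosmann-Schwarzbach \cite{KS92}. This is the graded Poisson bracket of degree $-2$ on $\La(\s^*\oplus\s)$ that extends the duality pairing. The Lie bracket of $\s$ and a cobracket $\eta$ are regarded as elements $\mu\in\La^2\s^*\otimes\s$ and $\eta\in\s^*\otimes\La^2\s$. We fix the signs by
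\begin{equation}\label{eq:signs}
 \{\{x,\mu\},y\}=[x,y],\qquad \{\{\chi,\eta\},y\}=-(\chi\otimes1)\eta(y)
 \qquad(x,y\in\s,\ \chi\in\s^*).
\end{equation}
Up to sign, $d=\{\mu,\cdot\}$ is the Chevalley--Eilenberg differential on $\La^q\s^*\otimes\La^k\s=C^q(\s,\La^k\s)$. Put
\[
 \LL^n=\bigoplus_{q+k=n,\ k\geq1}C^q(\s,\La^k\s).
\]
After a shift by two, $\LL$ is a differential graded Lie algebra.

A \emph{Lie quasi-bialgebra structure} on the vector space $\s$ is an element $\Theta\in\LL^3$ with $\{\Theta,\Theta\}=0$. It is a Lie bialgebra structure when its component in $\La^3\s$ vanishes. Its \emph{twist} by $\omega\in\La^2\s$ is $\exp\{\omega,\cdot\}\,\Theta$. A \emph{deformation} of $\s$ over a local Artinian $\C$-algebra $(R,\mm)$ with residue field $\C$ is a solution $\Theta\in\mu+\LL^3\otimes\mm$. Two deformations are equivalent if they are related by $\exp\{F,\cdot\}$ with
\[
 F\in\LL^2\otimes\mm=(\mathfrak{gl}(\s)\oplus\La^2\s)\otimes\mm,
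\]
that is, by a change of basis and a twist.

A family is \emph{miniversal} if the induced map from the functor of points of its base, centered at the base point, to the deformation functor is smooth and is bijective on tangent spaces \cite{Sch68}. Every deformation over an Artinian ring, or over $\C[[t]]$, is then equivalent to one induced from the family.

For $a\in\C^I$, put $\Theta_a=\mu+\sum_ia_i\sigma_i$. Let $\iota_a:\La E\to\La(\s^*\oplus\s)$ be the injective algebra homomorphism that is the identity on $Z^*\oplus Z$ and satisfies
\[
 \iota_a(\varpi_\alpha)=\varpi_\alpha+\tfrac12a_\alpha\varepsilon_\alpha\varpi_\alpha^\sharp.
\]
It maps $\La_+E$ into $\LL$. Define
\begin{equation}\label{eq:family}
 \Theta(a,\gamma)=\Theta_a+\iota_a(\gamma)\qquad(\gamma\in\La^3_+E).
\end{equation}

\begin{proposition}\label{prop:MC}
As a polynomial identity in $a$ and $\gamma$,
\[
 \{\Theta(a,\gamma),\Theta(a,\gamma)\}=\iota_a\{\gamma,\gamma\}_a.
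\]
\end{proposition}
\begin{proof}
We have $\{\Theta_a,\Theta_a\}=0$. Indeed, $\Theta_a$ is a direct sum of the Lie bialgebras $(\s_i,a_i\delta_i)$, the algebras $\g_i$ with invariant trivectors $a_i\varphi_i$, and the zero structure on $Z$.

Next we show that $\{v,\Theta_a\}=0$ for all $v\in\iota_a(E)$. This is clear for $v\in Z^*\oplus Z$. Let $\alpha\notin C$ lie in the component $i$, which is then proper. We have $\{\varpi_\alpha,\mu\}=0$ because $\varpi_\alpha$ is a character, and $\{\varpi_\alpha,\sigma_j\}=0$ for $j\neq i$. Also $\{\varpi_\alpha^\sharp,\sigma_j\}=0$ for all $j$, because $\delta(\h)=0$. Hence
\[
 \{\iota_a(\varpi_\alpha),\Theta_a\}
 =a_i\bigl(\{\varpi_\alpha,\delta_i\}+\tfrac12\varepsilon_\alpha\{\varpi_\alpha^\sharp,\mu\}\bigr),
\]
which vanishes by \eqref{eq:signs} and Lemma~\ref{lem:inner}. The derivation $\{\Theta_a,\cdot\}$ therefore kills $\iota_a(\La E)$.

Finally, \eqref{eq:form} says exactly that $\{\iota_au,\iota_av\}=\langle u,v\rangle_a$ for $u,v\in E$. By the Leibniz rule, $\{\iota_a\gamma,\iota_a\gamma\}=\iota_a\{\gamma,\gamma\}_a$.
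\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:MC}, $\Theta$ is a family of Lie quasi-bialgebras over $\K$. The equations \eqref{eq:K} have no linear terms, so the tangent space of $\K$ at $0$ is $\C^I\oplus\La^3_+E$. The tangent map is the isomorphism of Theorem~\ref{thm:cohomology}.

To prove smoothness, let $(R,\mm)$ be Artinian and let $N\subseteq\mm$ be an ideal with $\mm N=0$. Let $\Theta'$ be a deformation over $R$ whose reduction modulo $N$ is equivalent to the deformation induced by a given point of $\K(R/N)$. We must lift this point to one that induces $\Theta'$. After lifting the equivalence, we may assume that the two reductions are equal. Lift the coordinates of the point arbitrarily to $(a,\gamma)$, and write
\[
 \Theta'=\Theta(a,\gamma)+\zeta,\qquad\zeta\in\LL^3\otimes N.
\]
The element $o=\{\gamma,\gamma\}_a$ lies in $\La^4E\otimes N$. Since $\mm N=0$, we have $\iota_a(o)=o$, and Proposition~\ref{prop:MC} gives
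\[
 0=\{\Theta',\Theta'\}=o+2\,d\zeta.
\]
By the injectivity in Theorem~\ref{thm:cohomology}, $o=0$. Thus $\zeta$ is a cocycle, and the same theorem gives
\[
 \zeta=\sum_ia_i'\sigma_i+\gamma'+dF,
\]
where $a'$, $\gamma'\in\La^3_+E\otimes N$ and $F\in\LL^2\otimes N$ all have coefficients in $N$. The pair $(a+a',\gamma+\gamma')$ lies in $\K(R)$ and lifts the given point. The equivalence $\exp\{F,\cdot\}$ subtracts $dF$, so it carries $\Theta'$ to $\Theta(a+a',\gamma+\gamma')$. This proves (i).

For (ii), repeat the argument in the subalgebra $C^\bullet(\s,\s)$ of $\LL$, with $a=0$ and $\gamma\in\La^2\cc^*\otimes Z=H^2(\s,\s)$. The equation $\{\gamma,\gamma\}_0=0$ is the Jacobi identity for $\gamma$.

For (iii), let $\Theta'=\mu+\eta+\varphi$ be a Lie quasi-bialgebra structure. Then $\eta$ is a cocycle, and twisting changes it by an arbitrary coboundary. We may therefore assume that $\eta=\sum a_i\delta_i+\gamma$, with $\gamma\in\cc^*\otimes\La^2Z$ and $a_i=0$ for full $i$. Then $\Theta'=\Theta(a,\gamma)+\psi$ with $\psi\in\La^3\s$. The component of $\{\Theta',\Theta'\}=0$ in $\s^*\otimes\La^3\s$ is
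\[
 \{\gamma,\gamma\}_0+2\,d\psi=0.
\]
As before, both terms vanish. Hence $\psi=\sum b_i\varphi_i+\gamma'$, with $b$ supported on the full components and $\gamma'\in\La^3Z$. Since $\iota_{a+b}=\iota_a$, we obtain $\Theta'=\Theta(a+b,\gamma+\gamma')$. This parameter lies in $\K$ by Proposition~\ref{prop:MC} and the injectivity of $\iota_a$.
\end{proof}

\section{Consequences}
\subsection{Rigidity and obstructions for the bracket}
A Lie algebra is \emph{rigid} if its isomorphism class is open in the variety of Lie brackets. It is \emph{unobstructed} if every infinitesimal deformation of its bracket extends to a formal one. Put $z=\dim Z$ and $c=\dim\cc$. If the ambient simple algebra has rank $\ell$, then $z=\ell-|A\cup B|$ and $c=\ell-|A\cap B|$.

\begin{corollary}\label{cor:rigid}
A seaweed is rigid if and only if $z=0$ or $c\leq1$. It is unobstructed if and only if $z=0$, or $c\leq2$, or $(z,c)=(1,3)$.
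\end{corollary}
\begin{proof}
For $\nu\in\La^2\cc^*$ and $v\in Z$, the Jacobi identity for $\nu\otimes v$ reads
\begin{equation}\label{eq:rankone}
 \nu\wedge\nu(v,\cdot)=0.
\end{equation}
The left side is half the contraction of $\nu\wedge\nu$ with $v$. So \eqref{eq:rankone} holds whenever $\nu$ is decomposable.

If $z=0$ or $c\leq1$, then $H^2(\s,\s)=0$, and $\s$ is rigid by \cite{NR67}. Otherwise choose $\gamma=\nu\otimes v\neq0$ with $\nu$ decomposable. For $t\neq0$, the bracket $[\ ,\ ]_{t\gamma}$ has derived algebra $[\s,\s]\oplus\C v$. Hence $\s$ is not rigid.

The scheme $\K_0$ is defined by homogeneous quadrics. By Theorem~\ref{thm:main}(ii), $\s$ is therefore unobstructed exactly when every element of $\La^2\cc^*\otimes Z$ satisfies the Jacobi identity. This is automatic if $z=0$ or $c\leq2$. It holds for $(z,c)=(1,3)$, since then every $\nu$ is decomposable.

If $z=1$ and $c\geq4$, choose independent $\chi_0,\dots,\chi_3\in\cc^*$ such that only $\chi_0$ is nonzero on $Z$. Then $\nu=\chi_0\wedge\chi_1+\chi_2\wedge\chi_3$ violates \eqref{eq:rankone}. If $z\geq2$ and $c\geq3$, choose a basis of $\cc$ containing $v_1,v_2\in Z$ and a third vector $x$. Set $\gamma(v_1,v_2)=v_1$ and $\gamma(x,v_1)=v_2$, with all other basic brackets zero. The Jacobi identity fails on $(v_1,v_2,x)$.
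\end{proof}

The absence of higher obstructions for the bracket can also be seen directly from Theorem~\ref{thm:CH}.

\begin{corollary}\label{cor:formal}
The differential graded Lie algebra $C^{\bullet+1}(\s,\s)$ is formal.
\end{corollary}
\begin{proof}
Pull back $(\La\rr^*)^\rr\otimes Z$ along $\s\to\rr$. Invariant forms are closed, and contraction with an element of $Z$ preserves invariance. We thus obtain a subalgebra with zero differential. Since $(\La\rr^*)^\rr=H^\bullet(\rr,\C)$, its inclusion is a quasi-isomorphism by Theorem~\ref{thm:CH}.
\end{proof}

\subsection{Lie bialgebra structures}
For $r\in\g\otimes\g$, put
\[
 \CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}].
\]
We recall three standard facts \cite{BD84,Dr90}. If $r+r^{21}$ is invariant, then the co-Jacobi expression of $\partial r$ at $x$ is a fixed nonzero multiple of $x\cdot\CYB(r)$. The tensor $r_0=\pi_\Pi+\frac12\Omega$ satisfies $\CYB(r_0)=0$. For $\omega\in\La^2\g$,
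\begin{equation}\label{eq:twist}
 \CYB(ar_0+\omega)=\CYB(\omega)\pm a\sum_{\mathrm{cyclic}}(\delta\otimes1)\omega,
\end{equation}
with a universal sign. One calls $\omega$ a \emph{classical twist} of $a\delta$ when \eqref{eq:twist} vanishes. A structure $\partial\omega$ on $\s$, with $\omega\in\La^2\s$ and $\CYB(\omega)=0$, is \emph{triangular}.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}\textup{(i)}]
By Theorem~\ref{thm:cohomology}, a Lie bialgebra structure on $\s$ is the restriction of $\partial r$ for some $r\in\La^2\g$. Its co-Jacobi identity says that $\CYB(r)$ is $\s$-invariant. By Lemma~\ref{lem:invariants}, $\CYB(r)$ is $\g$-invariant, so $\partial r$ is a Lie bialgebra structure on $\g$. By Whitehead's lemma, any other extension is $\partial r'$ with $r'\in\La^2\g$. Then $r-r'\in(\La^2\g)^\s=(\La^2\g)^\g=0$.
\end{proof}

For the rest of the proof of Theorem~\ref{thm:quantum}, assume that $Z=0$, that $\Gamma$ is connected, and that $\s\neq\g$.

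\begin{proposition}\label{prop:CYB}
Let $R$ be a commutative $\C$-algebra. The Lie bialgebra structures on $\s\otimes R$ over $R$ correspond bijectively to the pairs $(a,\omega)\in R\times(\La^2\s\otimes R)$ with $\CYB(ar_0+\omega)=0$. The cobracket is $a\delta+\partial\omega$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:H1} and \eqref{eq:noinv}, every cocycle is $a\delta+\partial\omega$ for a unique pair. By \eqref{eq:twist}, $\CYB(ar_0+\omega)$ lies in $\La^3\s\otimes R$. The co-Jacobi identity says that this tensor is $\s$-invariant, and $(\La^3\s)^\s=0$ by Theorem~\ref{thm:cohomology}.
\end{proof}

A \emph{Belavin--Drinfeld triple} consists of subsets $T_1,T_2\subseteq\Pi$ and a bijective isometry $\tau:T_1\to T_2$ such that every element of $T_1$ leaves $T_1$ under some power of $\tau$. It induces an isomorphism $\tau:\g_{T_1}\to\g_{T_2}$. Extend $\tau$ by zero to the positive root vectors outside $\g_{T_1}$; it is then nilpotent on the span of the positive root vectors.

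The Belavin--Drinfeld theorem \cite{BD84} states that the solutions of $\CYB(r)=0$ with $r+r^{21}=\Omega$ are exactly the conjugates, under the adjoint group $G$, of the tensors
\begin{equation}\label{eq:BD}
 r_T=r_0+\omega_\h+\sum_{\alpha\in\Delta^+}\sum_{k\geq1}f_\alpha\wedge\tau^k(e_\alpha).
\end{equation}
Here $\omega_\h\in\La^2\h$ is chosen so that the component $r_\h$ of $r_T$ in $\h\otimes\h$ satisfies $(\tau\alpha\otimes1+1\otimes\alpha)r_\h=0$ for all $\alpha\in T_1$.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}\textup{(ii)}]
In Proposition~\ref{prop:CYB} with $R=\C$, the structure is triangular exactly when $a=0$. Otherwise rescale it so that $a=1$. Write $\s=\p_A\cap\p_B^-$, where $\p_A$ is the standard parabolic of type $A$ and $\p_B^-$ is the opposite standard parabolic of type $B$. Then
\[
 r=r_0+\omega\in\p_B^-\otimes\p_A,
\]
and $r=g\cdot r_T$ for some $g\in G$ and some tensor \eqref{eq:BD}.

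Contract $r_T$ in its first factor. Since $\tau$ is nilpotent, the resulting vectors span a space containing every $e_\alpha$ with $\alpha>0$ and every $f_\alpha$ with $\alpha\in T_1$. All these vectors therefore lie in the parabolic $g^{-1}\p_A$. In particular it contains the regular nilpotent element $\sum_{\alpha\in\Pi}e_\alpha$, which lies in only one Borel subalgebra. So $g^{-1}\p_A$ is a standard parabolic. Being conjugate to $\p_A$, it equals $\p_A$. Hence $g$ normalizes $\p_A$, and $T_1\subseteq A$.

Contracting in the second factor shows in the same way that $g$ normalizes $\p_B^-$ and that $T_2\subseteq B$. Thus $g$ lies in the intersection of the two parabolic subgroups, which is the connected subgroup with Lie algebra $\s$.

Conversely, if $T_1\subseteq A$ and $T_2\subseteq B$, then $r_T-r_0\in\La^2\s$, and Proposition~\ref{prop:CYB} applies.
\end{proof}

\subsection{Hopf algebra deformations}
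A \emph{Hopf algebra deformation} of $U(\s)$ is a topologically free Hopf algebra $H$ over $\C[[t]]$ with $H/tH\cong U(\s)$. As was done for simple Lie algebras in \cite{KKPS}, we pass to Lie bialgebras over $\C[[t]]$. We need three properties of the Etingof--Kazhdan quantization functor $\EK$.
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=2pt]
\item It is an equivalence from Lie bialgebras $\mathfrak a$ over $\C[[t]]$ whose cobracket vanishes modulo $t$ to quantized enveloping algebras. The reduction of $\EK(\mathfrak a)$ modulo $t$ is $U(\mathfrak a/t\mathfrak a)$ \cite[Theorem~2.1]{EK98}.
\item It is compatible with twists, by universal formulas: changing $\mathfrak a$ by a classical twist that vanishes modulo $t$ changes $\EK(\mathfrak a)$ by a Drinfeld twist, up to isomorphism \cite{EH10}.
\item The Hopf algebra $\EK(\g[[t]],t\delta)$ is the Drinfeld--Jimbo quantum group \cite[Theorem~3.7]{EK08}.
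\end{enumerate}
For $\hbar\in t\C[[t]]$, the \emph{standard quantization} of $\s$ is $U_\hbar(\s)=\EK(\s[[t]],\hbar\delta)$. By (c), it is a Hopf subalgebra of the Drinfeld--Jimbo algebra with parameter $\hbar$.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}\textup{(iii)}]
By (a), $H\cong\EK(\mathfrak a)$ with $\mathfrak a/t\mathfrak a\cong\s$. Since $H^2(\s,\s)=0$, the underlying Lie algebra of $\mathfrak a$ is isomorphic to $\s[[t]]$. By Proposition~\ref{prop:CYB}, its cobracket is $\hbar\delta+\partial\omega$, where $\omega\in(\La^2\s)[[t]]$ is a classical twist of $\hbar\delta$. Both $\hbar$ and $\omega$ vanish modulo $t$, by the uniqueness in that proposition. Now (b) shows that $H$ is isomorphic to a twist of $U_\hbar(\s)$.

The same formula $\hbar\delta+\partial\omega$ defines a Lie bialgebra structure on $\g[[t]]$. Applying $\EK$ to the inclusion $\mathfrak a\subseteq\g[[t]]$ gives a homomorphism from $H$ to a deformation of $U(\g)$. It is injective because it is injective modulo $t$.
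\end{proof}

For an arbitrary seaweed, (a) and Theorem~\ref{thm:main}(i) give the following.

\begin{corollary}
Every Hopf algebra deformation of $U(\s)$ is isomorphic to $\EK(\mathfrak a)$, where the Lie bialgebra $\mathfrak a$ is a twist of $\Theta(a(t),\gamma(t))$ for a formal curve in $\K$ through the origin.
\end{corollary}

\section{Examples}
\begin{example}[Parabolic subalgebras]
For a proper parabolic $\p(A\mid\Pi)$, the diagram $\Gamma$ is the whole Dynkin diagram and $\K$ is a line. The nontriangular Lie bialgebra structures come from the triples with $T_1\subseteq A$. For a Borel subalgebra only the empty triple remains. Hence every nontriangular structure on a Borel subalgebra is conjugate to $a\delta+\partial\omega_\h$, with $a\neq0$ and $\omega_\h\in\La^2\h$.
\end{example}

\begin{example}[A disconnected reduced diagram]
Let $A$ and $B$ be the two color classes of a Dynkin diagram of rank $\ell$. Then $\Gamma$ has no edges, $\g=\mathfrak{sl}_2^{\,\ell}$, and $\s$ is a sum of $\ell$ two-dimensional nonabelian Lie algebras. Here $\K=\C^\ell$, whereas the ambient simple algebra has only one quantum parameter. This is why Theorem~\ref{thm:quantum} is stated in terms of $\Gamma$.
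\end{example}

\begin{example}[One-dimensional center]
Let $z=1$ and $w=\dim W=c-1$. Write $\nu=\zeta\wedge\lambda+\kappa$, where $\zeta$ spans $Z^*$. By \eqref{eq:rankone},
\[
 \K_0=\{(\lambda,\kappa)\in W\times\La^2W:\ \lambda\wedge\kappa=0\}.
\]
For $w=1$ this is a line. So the one-parameter deformation of a three-dimensional $G_2$ seaweed given in \cite[\S6]{CH26} is miniversal. For $w=3$ it is the cone over a smooth four-dimensional quadric. For $w\geq4$ it has two irreducible components: the linear space $\lambda=0$, of dimension $\binom w2$, and the closure of $\{\lambda\neq0,\ \kappa\in\lambda\wedge W\}$, of dimension $2w-1$. The first is not contained in the second, on which $\kappa\wedge\kappa=0$.
\end{example}

\begin{example}[A cubic obstruction]
Take $A=\varnothing$ and $B=\{\alpha\}$ in $\mathfrak{sl}_4$. Then $z=2$, the set $I$ has one element, and $W=\C\varpi$. Let $D\in Z^*\otimes Z\subseteq\La^2E$ correspond to the identity of $Z$, so that $D\wedge D\neq0$. The pair
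\[
 (a,\gamma)=(t,\ t\,\varpi\wedge D)
\]
is a point of $\K$ modulo $t^3$. For any pair with the same first-order term, the part of $\{\gamma,\gamma\}_a$ not involving $\varpi$ is
\[
 t^3(\varpi,\varpi)\,D\wedge D+O(t^4).
\]
This infinitesimal deformation therefore extends to second order but not to third. In contrast with Corollary~\ref{cor:formal}, the differential graded Lie algebra $\LL$ is not formal, and the cubic terms in \eqref{eq:K} cannot be removed.
\end{example}

\begin{thebibliography}{KKPS}
\bibitem[BD84]{BD84} A.~A. Belavin and V.~G. Drinfeld, \emph{Triangle equations and simple Lie algebras}, Soviet Sci. Rev. Sect. C \textbf{4} (1984), 93--165.
\bibitem[CH26]{CH26} V.~E. Coll, Jr. and A.~Hylton, \emph{Central comparison and adjoint cohomology of seaweed Lie algebras}, arXiv:2604.17675.
\bibitem[Del01]{Del01} P.~Delorme, \emph{Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes}, J. Algebra \textbf{246} (2001), 97--174.
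\bibitem[DK00]{DK00} V.~Dergachev and A.~Kirillov, \emph{Index of Lie algebras of seaweed type}, J. Lie Theory \textbf{10} (2000), 331--343.
\bibitem[Dr90]{Dr90} V.~G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.
\bibitem[ER16]{ER16} A.~Elashvili and G.~Rakviashvili, \emph{On regular cohomologies of biparabolic subalgebras of $sl(n)$}, Bull. Georgian Natl. Acad. Sci. \textbf{10} (2016).
\bibitem[EH10]{EH10} B.~Enriquez and G.~Halbout, \emph{Quantization of coboundary Lie bialgebras}, Ann. of Math. \textbf{171} (2010), 1267--1345.
\bibitem[EK98]{EK98} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, II}, Selecta Math. \textbf{4} (1998), 213--231.
\bibitem[EK08]{EK08} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, part VI: quantization of generalized Kac--Moody algebras}, Transform. Groups \textbf{13} (2008), 527--539.
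\bibitem[FJ13]{FJ13} M.~A. Farinati and A.~P. Jancsa, \emph{Trivial central extensions of Lie bialgebras}, J. Algebra \textbf{390} (2013), 56--76.
\bibitem[FF99]{FF99} A.~Fialowski and D.~Fuchs, \emph{Construction of miniversal deformations of Lie algebras}, J. Funct. Anal. \textbf{161} (1999), 76--110.
\bibitem[KKPS]{KKPS} B.~Kadets, E.~Karolinsky, I.~Pop and A.~Stolin, \emph{Classification of quantum groups and Belavin--Drinfeld cohomologies}, arXiv:1303.4046.
\bibitem[KS92]{KS92} Y.~Kosmann-Schwarzbach, \emph{Jacobian quasi-bialgebras and quasi-Poisson Lie groups}, Contemp. Math. \textbf{132} (1992), 459--489.
\bibitem[Kos61]{Kos61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.
\bibitem[LR90]{LR90} P.~Lecomte and C.~Roger, \emph{Modules et cohomologies des big\`ebres de Lie}, C. R. Acad. Sci. Paris S\'er. I \textbf{310} (1990), 405--410.
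\bibitem[Neg17]{Neg17} C.~Negron, \emph{Twists of quantum Borel algebras}, arXiv:1707.07802.
\bibitem[NR67]{NR67} A.~Nijenhuis and R.~W. Richardson, \emph{Deformations of Lie algebra structures}, J. Math. Mech. \textbf{17} (1967), 89--105.
\bibitem[Pan01]{Pan01} D.~I. Panyushev, \emph{Inductive formulas for the index of seaweed Lie algebras}, Mosc. Math. J. \textbf{1} (2001), 221--241.
\bibitem[Sch68]{Sch68} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.
\bibitem[Tol72]{Tol72} A.~K. Tolpygo, \emph{On the cohomology of parabolic Lie algebras}, Mat. Zametki \textbf{12} (1972), 251--255.
\end{thebibliography}
\end{document}
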